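# Planar open books, Giroux torsion and connected sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a tight planar contact three-manifold can have connected summands that are not planar. In particular, the support genus can drop under connected sum of tight contact structures. We first give explicit planar open books for infinitely many universally tight contact structures, with unbounded Giroux torsion, on one flat three-manifold. We then prove that, at the cost of a connected sum with one of these, two strands of a Legendrian link on a planar page can be clasped without raising the genus. As an application, the tight Poincaré homology sphere is a summand of a tight planar contact manifold. So is a Stein fillable structure on the boundary of every tree plumbing of spheres with weights at most $-2$.

## 1 Introduction

Let $\xi$ be a cooriented contact structure on a closed oriented 3-manifold $Y$. By Giroux [Gi], $\xi$ is supported by an open book $(S,\phi)$. The least genus of such a page $S$ is the *support genus* $\mathrm{sg}(\xi)$ of Etnyre and Ozbagci [EO], and $\xi$ is called *planar* if $\mathrm{sg}(\xi)=0$.

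Etnyre [E1] proved that all overtwisted contact structures are planar. He also found the first obstruction to planarity. The symplectic fillings of a planar contact manifold are negative definite, and their intersection forms are diagonalizable when the manifold is a homology sphere. Further obstructions come from Heegaard Floer homology [OSS] and from the topology of fillings [W], [GGP].

The basic non-planar example is the tight structure $\xi_{st}$ on the Poincaré sphere $\Sigma(2,3,5)$, which bounds the $E_8$ plumbing. Lekili [L] used this fact to show that a right-veering open book on the four-holed sphere can be overtwisted without being destabilizable. It was later found that planar open books also support tight structures that have no fillings and vanishing contact invariant [IK], [CKK]; see [P] for the four-holed sphere.

These results leave open how much of the flexibility of overtwisted structures persists among tight planar ones. Connected sums give a natural test. Orbegozo Rodriguez and Stenhede [OS] recently proved that
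$$\mathrm{sg}(\xi_1\#\xi_2)\le \max\{\mathrm{sg}(\xi_1),\mathrm{sg}(\xi_2)\}.$$
By Etnyre's theorem the inequality can be strict when one summand is overtwisted. One might expect equality for tight summands, and in particular that the summands of a tight planar contact manifold are planar. We show that this is false, and that Giroux torsion can play the role of the overtwisted disk.

Recall that the *Giroux torsion* of $\xi$ is the supremum of the integers $m$ for which $(T^2\times[0,2\pi m],\ \cos z\,dx-\sin z\,dy)$ embeds in $(Y,\xi)$. Let $Z$ be the unit cotangent bundle of the Klein bottle.

**Theorem 1.1.** *For every $n\ge1$ there is a universally tight contact structure $\zeta_n$ on $Z$, with Giroux torsion at least $n-1$, which is supported by a planar open book with $4n+4$ binding components. The structures $\zeta_n$ are pairwise non-contactomorphic.*

The middle part of these open books is a chain of pairs of pants. Such chains appear, closed up into pages of genus one, in the open books on torus bundles of Etgü and Ozbagci [EgO] and Van Horn-Morris [V]. Here the chain is capped at both ends, which keeps it planar. The Stein fillable canonical structure on $Z$ is also planar [Oz].

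Our main result concerns the summands of planar contact manifolds.

**Theorem 1.2.**

1. *The connected sum $(\Sigma(2,3,5),\xi_{st})\,\#\,(Z,\zeta_2)$ is supported by a planar open book with $14$ binding components.*
2. *Let $X$ be a plumbing of disk bundles over spheres along a tree with $k$ edges, with all Euler numbers at most $-2$. Then $X$ has a Stein structure, with contact boundary $(Y,\xi)$, such that $(Y,\xi)\,\#\,k(Z,\zeta_2)$ is planar.*

All these connected sums are tight, by Colin's theorem [C]. The trees in (2) are arbitrary, so the summand $(Y,\xi)$ can have a Stein filling with $b_2^+$ as large as we like.

Theorem 1.2 follows from a general statement about Legendrian links on planar pages. Suppose a Legendrian arc $\gamma$ joins two strands of a Legendrian link. To *clasp* the link along $\gamma$ is to push the two strands through each other once along $\gamma$. A precise model is given in Section 3.2.

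**Theorem 1.3.** *Let $(Y,\xi)$ be supported by a planar open book with page $S$. Let $\Lambda$ be a link on a page, and let $\gamma_1,\dots,\gamma_k$ be disjoint arcs on that page which meet $\Lambda$ exactly in their endpoints. Assume that every component of the complement of $\Lambda\cup\bigcup\gamma_i$ in the page meets the binding, and realize this graph as a Legendrian graph. Let $\Lambda'\subset Y$ be obtained by clasping $\Lambda$ along all the $\gamma_i$.*

*Then $(Y,\xi)\,\#\,k(Z,\zeta_2)$ is supported by a planar open book that contains $\Lambda'$ on a page. The new page is $S$ with $11k$ disks removed.*

The new open book is a Murasugi sum along octagons. Murasugi sums along large polygons are also the tool used to control the genus in [OS]. We do not know whether every tight contact manifold is a summand of a tight planar one; see Remark 4.2.

We use the following conventions. A right-handed Dehn twist about $c$ is written $\tau_c$. On $\mathbb R^3$ we use coordinates $(z,q,w)$ and the contact form $dw-q\,dz$. Fronts are drawn in the $(z,w)$-plane. The words "left" and "right" for the sides of an oriented Legendrian edge refer to the $(z,q)$-plane, so that an edge heading toward increasing $z$ has increasing $q$ on its left. Corners of piecewise smooth Legendrian curves are rounded in the usual way.

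## 2 Planar open books with Giroux torsion

### 2.1 Contact structures on a flat manifold

Let $T^2=(\mathbb R/2\pi\mathbb Z)^2$. On $T^2\times\mathbb R$ consider the contact form and Reeb field
$$\alpha=\cos z\,dx-\sin z\,dy,\qquad R=\cos z\,\partial_x-\sin z\,\partial_y .$$
The involutions
$$\iota_0(x,y,z)=(x+\pi,-y,-z),\qquad \iota_n(x,y,z)=(x+\pi,-y,4\pi n-z)$$
preserve $\alpha$ and generate a group acting freely. The quotient is diffeomorphic to $Z$ for every $n\geq 1$, with fundamental domain $T^2\times[0,2\pi n]$. Let $\zeta_n$ be the induced contact structure.

On the universal cover, put
$$q=-x\sin z-y\cos z,\qquad w=x\cos z-y\sin z. \tag{1}$$
Then $\alpha=dw-q\,dz$ and $R=\partial_w$. Hence $\zeta_n$ is universally tight. It has Giroux torsion at least $n-1$, because $T^2\times(0,2\pi n)$ embeds in $Z$.

The flat manifold $Z$ has a unique double cover diffeomorphic to $T^3$. On this cover, $\zeta_n$ lifts to the standard structure that makes $2n$ full turns. These lifts are pairwise non-contactomorphic [K], and therefore so are the $\zeta_n$.

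### 2.2 The open books

*Proof of Theorem 1.1:* It remains to find the open book. We construct a smooth function $F:Z\to\mathbb C$ with two properties.

- (a) $F$ vanishes transversely along a union of Reeb orbits. Near each of them, $F$ preserves the orientation of a transverse disk oriented by $d\alpha$.
- (b) $R(\arg F)>0$ wherever $F\neq0$.

Then $\arg F$ is an open book whose binding is positively tangent to $R$ and whose pages are positively transverse to $R$. Such an open book supports $\zeta_n$ [E2].

**The ends.** Choose a smooth odd function $\rho$ with $\rho'(0)>0$, $\rho>0$ for $z>0$, and $\rho=1$ for $z\ge\pi/8$. For $|z|\le\pi/4$ set
$$F=e^{ix}\bigl(\sin y+i\rho(z)\cos y\bigr).$$
This function is invariant under $\iota_0$. It vanishes along the two Reeb orbits $z=0$, $y\in\{0,\pi\}$. There $d\alpha=dy\wedge dz$, so (a) holds. Property (b) holds because
$$R(\arg F)=\cos z+\frac{\rho(z)\sin z}{|F|^2}>0 .$$

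The map $(x,y,z)\mapsto(x,-y,2\pi n-z)$ preserves $\alpha$ and conjugates $\iota_0$ to $\iota_n$. We use it to define $F$ near $z=2\pi n$. On the inner parts of the two ends we then have $F=e^{i\varphi_0}$ and $F=e^{i\varphi_{4n}}$, where
$$\varphi_0=x-y+\tfrac\pi2,\qquad \varphi_{4n}=x+y+\tfrac\pi2 .$$

**The middle.** For $1\le j\le 4n-1$ let
$$\varphi_j=x\cos(j\pi/2)-y\sin(j\pi/2).$$
This is the sequence $-y,-x,y,x,\dots,y$. For $1\le j\le 4n$, the forms $d\varphi_{j-1},d\varphi_j$ are an integral basis of the constant one-forms on $T^2$.

Put $a_j(z)=d\varphi_j(R)$. Thus $a_0=\cos z+\sin z$, $a_{4n}=\cos z-\sin z$, and $a_j=\cos(z-j\pi/2)$ for the other values of $j$. Define
$$t_1=\frac\pi2,\qquad t_j=\frac{(2j-1)\pi}{4}\quad(2\le j\le4n-1),\qquad t_{4n}=2\pi n-\frac\pi2,$$
together with $t_0=0$ and $t_{4n+1}=2\pi n$. Then $a_j>0$ on $[t_j,t_{j+1}]$. For $1\le j\le4n$, the function $a_j-a_{j-1}$ vanishes at $t_j$ with positive derivative.

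Between $t_j$ and $t_{j+1}$ we set $F=e^{i\varphi_j}$, apart from the two ends and short intervals about the $t_j$. Property (b) is clear there. On the interval about $t_j$ we set
$$F=(1-s)e^{i\varphi_{j-1}}+s\,e^{i\varphi_j},$$
where $s(z)$ increases from $0$ to $1$, with $s(t_j)=\frac12$ and $s'(t_j)>0$.

Write $\psi=\varphi_j-\varphi_{j-1}$. The zero set of $F$ in this region is the circle $\{z=t_j,\ \psi=\pi\}$. It is a Reeb orbit, since $d\psi(R)=0$ at $z=t_j$. Near it, $F$ induces the transverse orientation $dz\wedge d\psi$. At $z=t_j$,
$$dz\wedge d\psi=(a_j-a_{j-1})'(t_j)\,d\alpha ,$$
so (a) holds. For (b) we compute
$$
\begin{aligned}
|F|^2\,R(\arg F)&=(1-s)^2a_{j-1}+s^2a_j+s(1-s)(a_{j-1}+a_j)\cos\psi\\
&\ge(1-2s)\bigl((1-s)a_{j-1}-s\,a_j\bigr).
\end{aligned}
$$
For $z\neq t_j$ the last two factors are nonzero and have the same sign. For $z=t_j$ the first line equals $\frac12a_j(1+\cos\psi)$, which is positive off the binding.

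**The page.** Let $P$ be the page $\arg F=0$. Where $F=e^{i\varphi_j}$, it is the annulus $\varphi_j=0$.

Near $t_j$, the equation $\arg F=0$ determines $\varphi_{j-1}$ as a function of $(\psi,z)$. So this part of $P$ is an annulus with one puncture, that is, a pair of pants.

For $|z|\le\pi/4$, the equation determines $x$ as a function of $(y,z)$. This gives an annulus with two punctures, on which $\iota_0$ acts as the rotation fixing both punctures. The quotient is a disk with two punctures. The other end is the same.

These pieces are glued in a line, each to the next along one circle. Hence $P$ is a sphere with $4n+4$ holes. $\square$

For the rest of the paper we take $n=2$, so that $P$ has $12$ boundary components. The change of coordinates $(x,y,z)\mapsto(-x,-y,z-\pi)$ preserves $\alpha$. After making it, the construction above gives the following.

**Proposition 2.1.** *The page $P$ contains the Legendrian graph $\Gamma$ formed by the segment $\{x=y=0,\ 0\le z\le3\pi/2\}$ and the four circles*
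$$\{x=0,\,z=0\},\quad\{y=0,\,z=\tfrac\pi2\},\quad\{x=0,\,z=\pi\},\quad\{y=0,\,z=\tfrac{3\pi}2\}.$$
*The part of $P$ between the second and third circles is a pair of pants containing exactly one binding component.* $\square$

## 3 Clasps on planar pages

### 3.1 Legendrian graphs and open books

We use three standard facts; see [E2] and [H].

**(F1)** A graph in a page can be made Legendrian if every component of its complement meets the binding. Contact $(\mp1)$-surgery on a Legendrian curve $c$ in a page composes the monodromy with $\tau_c^{\pm1}$.

**(F2)** Attach a band to the page of a possibly disconnected open book, and extend the monodromy by the identity. The effect is a contact $0$-surgery (a connected sum) at two points of the binding. Legendrian arcs on pages that end at the feet of the band are joined along its core.

**(F3)** A Legendrian graph has a standard neighborhood, the product of its ribbon with an interval in the Reeb direction. An isotopy of Legendrian graphs extends to a contact isotopy that carries these neighborhoods along.

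We call the Reeb coordinate near a page or a ribbon the *height*.

### 3.2 The clasp

In $\mathbb R^3$, let $A$ be the Legendrian tree formed by the two arcs with fronts $w=-z$ and $w=z$, for $|z|\le3$, and the segment
$$\gamma=\{z=w=0,\ |q|\le1\}.$$
We call $\gamma$ the *rung*. Any Legendrian arc joining two Legendrian strands looks like this in suitable coordinates, after a contact isotopy.

Fix a smooth function $f$ such that

- $f(z)=-z$ outside $(-2,1)$, and $f(z)<-z$ on $(-2,1)$;
- $f'(z)<0$ for $z<-1$, and $f(z)<z$ for $z\ge-1$;
- $f(z)-f(-z)$ has exactly three zeros, all simple.

The zeros are $0$ and a pair $\pm z_0$ with $1<z_0<2$. Let $B$ consist of the two Legendrian arcs with fronts $w=f(z)$ and $w=f(-z)$, for $|z|\le 3$. They are disjoint and have the same ends as the two strands of $A$. Their fronts cross three times instead of once.

*Clasping* along $\gamma$ means replacing the two strands of $A$ by $B$. Topologically this is one crossing change along $\gamma$. Each strand, taken alone, changes by a Legendrian isotopy.

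The first two conditions on $f$ show that whenever a point of $A$ and a point of $B$ have the same $(z,q)$, the point of $A$ is at least as high. So $B$ can be pushed down by the Reeb flow without meeting $A$.

Let $G_0=A\cup B$. The intersection $A\cap B$ consists of the four outer segments of $G_0$, which we call its *legs*. For any Legendrian graph $G=A\cup B$ isotopic to $G_0$, let $A^+$ and $B^-$ be small Reeb push-offs of $A$ upward and of $B$ downward. They are disjoint, and parallel along the legs. By (F3), the pair $(A^+,B^-)$ is determined up to isotopy by $G$.

We need a way to recognize $G_0$. An *eye* is the two-cusped front of the Legendrian unknot. Two eyes *overlap* if one is shifted horizontally so that their upper arcs cross once, their lower arcs cross once, and there are no other crossings. Over each of the two crossings there is a rung, namely the segment in the $q$-direction joining the two knots.

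**Lemma 3.1.** *Let $H$ and $V$ be overlapping eyes, with $H$ on the left and oriented counterclockwise, and $V$ on the right and oriented clockwise. Add the rung over the lower crossing. On each eye attach two short legs, so that following the orientation one meets a leg on the left side, then the rung, then a leg on the right side.*

*Let $A$ be the union of the rung, the legs, and the two arcs that run from the first leg to the second. Let $B$ be the union of the legs and the two remaining arcs. Then $A\cup B$ is Legendrian isotopic to $G_0$, respecting $A$ and $B$.*

*Proof.* We first check that $G_0$ has the same description, except that its rung lies over the upper crossing.

The graphs of $-z$ and $f(z)$ over $[-2,1]$ form an eye $H$. Its image under $(z,q,w)\mapsto(-z,-q,w)$ is an eye $V$. By the conditions on $f$ they overlap, and $\gamma$ lies over the upper crossing.

Orient $H$ counterclockwise, so that its upper arc runs from $z=1$ to $z=-2$. Near $z=1$ the lower arc has $q>-1$. Hence $H$ turns right at this cusp, and the leg there lies on its left. Near $z=-2$ the lower arc has $q<-1$. Hence $H$ turns left, and the leg there lies on its right. The same holds for $V$ by symmetry.

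Short legs can be slid along an edge, staying on the same side. So it suffices to find a contact isotopy that preserves each of two overlapping eyes, with its orientation, and takes the lower rung to the upper one.

We may take $H$ to be the front $(z,w)=(\cos t,\sin^3t)$, on which $q=-\frac32\sin2t$, and $V$ to be a small translate of $H$ in the $z$-direction. Identify a neighborhood of $H$ with a neighborhood of the zero section in $J^1(S^1)$. The translation has contact Hamiltonian $-q$. Therefore $V$ is the $1$-jet of a function $C^1$-close to a small multiple of $\sin2t$, and after an isotopy we may take it to be exactly such a multiple.

The two rungs are now the fiber segments over the zeros $t=\pm\pi/2$. The rotations $t\mapsto t+\theta$, for $0\le\theta\le\pi$, give the required isotopy. $\square$

### 3.3 A Hopf link in $Z$

The next proposition is the main step. The graph it produces is local, but it reaches the planar page only after its two eyes have been stretched around the torus in two different directions.

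**Proposition 3.2.** *There is a Legendrian graph $G=A\cup B$ in $(Z,\zeta_2)$ with the following properties.*

1. *After an isotopy, $G$ lies in a Darboux ball and is isotopic there to $G_0$.*
2. *After an isotopy of the pair $(A^+,B^-)$, the tree $A^+$ lies on one page of the open book of Section 2, and $B^-$ lies on a nearby lower page. Their four legs run in parallel to a single binding component.*

*Proof.* We use the coordinates of Proposition 2.1. Fix a small $\eta>0$. For $3\eta\le L<2\pi$, define closed curves in $T^2\times[0,3\pi/2]$ by
$$H=\partial\bigl(\{-\eta\}\times[\eta-L,\eta]\times[0,\pi]\bigr),\qquad V=\partial\bigl([\eta-L,\eta]\times\{-\eta\}\times[\tfrac\pi2,\tfrac{3\pi}2]\bigr).$$
Join them by the straight rung from $(-\eta,\eta,3\pi/4)$ to $(\eta,-\eta,3\pi/4)$. All edges are Legendrian. For every such $L$ the graph is embedded, so varying $L$ is a Legendrian isotopy.

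Let $h$ and $v$ be the vertical sides of $H$ and $V$ that meet the rung, and let $h'$ and $v'$ be the other two vertical sides. Orient $H$ so that $z$ increases along $h$, and orient $V$ so that $z$ decreases along $v$. We will add the legs below.

**The long position.** Take $L=2\pi-\kappa$, with $\kappa>0$ small. The graph then lies in a small neighborhood of $\Gamma$, and we project it to $P$ along the Reeb flow.

Each horizontal edge of the two rectangles runs once around one of the four circles of $\Gamma$. Near the vertical segment of $\Gamma$, the projection is $(z,q)$ and the height is $w$, as in (1). The four vertical sides are as follows.

| side | $(x,y)$ | $q$ | $w$ |
|---|---|---|---|
| $h$ | $(-\eta,\eta)$ | $q_h=\eta(\sin z-\cos z)$ | $w_h=-\eta(\sin z+\cos z)$ |
| $h'$ | $(-\eta,\eta+\kappa)$ | $q_h-\kappa\cos z$ | $w_h-\kappa\sin z$ |
| $v$ | $(\eta,-\eta)$ | $-q_h$ | $-w_h$ |
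| $v'$ | $(\eta+\kappa,-\eta)$ | $-q_h-\kappa\sin z$ | $-w_h+\kappa\cos z$ |

For $\pi/2<z<\pi$ we have $q_{h'}>q_h>0>q_v>q_{v'}$. The horizontal edges are parallel to the $q$-axis. Those of $H$ leave $h$ toward increasing $q$ at $z=0$, and toward decreasing $q$ at $z=\pi$. Those of $V$ leave $v$ toward increasing $q$ at $z=\pi/2$, and toward decreasing $q$ at $z=3\pi/2$. Each returns to $h'$ or $v'$ from the opposite side.

It follows that the projection has only the following crossings.

- At $z=\pi/2$, the side $h$ passes over $h'$. The horizontal edge of $V$ at this level has height $\eta$ and passes over both.
- At $z=\pi$, the side $v$ passes over $v'$. The horizontal edge of $H$ at this level has height $\eta$ and passes over both.

Perturb $h'$ slightly so that its crossing with $h$ moves to a level $z_1$ just above $\pi/2$. Similarly, move the crossing of $v$ and $v'$ to a level $z_2$ just below $\pi$. There are now six ordinary crossings.

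Attach the legs as follows.

- The first leg of $H$ is on $h$ at a level in $(\pi/2,z_1)$. The second is on $h'$ at level $3\pi/4$. Both point toward increasing $q$.
- The first leg of $V$ is on $v$ at a level in $(z_2,\pi)$. The second is on $v'$ at level $3\pi/4$. Both point toward decreasing $q$.

Each leg starts on the outermost strand at its level, so it creates no crossing. On each of $H$ and $V$, the first leg is on the left side and the second is on the right side, with the rung between them.

Define $A$ and $B$ as in Lemma 3.1. Besides the legs and the rung, $A$ consists of

- the edge of $H$ at $z=\pi$, with the parts of $h$ and $h'$ joining it to the legs of $H$;
- the edge of $V$ at $z=\pi/2$, with the parts of $v$ and $v'$ joining it to the legs of $V$.

Comparing with the list of crossings, we see that at all six of them the upper strand belongs to $A$ and the lower strand belongs to $B$.

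This has two consequences. First, each of $A$ and $B$ has an embedded projection. Second, we may flow $A^+$ upward and $B^-$ downward until they lie on opposite sides of $P$, without their ever meeting. There is room to do this because $\eta$ and $\kappa$ are small.

Each of $A^+$ and $B^-$ now lies on the graph of a function over $P$. These graphs are transverse to the Reeb field, so after an isotopy of the open book we may take them to be pages.

The legs leave the vertical segment of $\Gamma$ at levels between $\pi/2$ and $\pi$. Cutting the pair of pants of Proposition 2.1 along this segment gives an annulus, one of whose boundary circles is a binding component. We extend the four legs disjointly across this annulus, using (F1). This proves (2).

**The short position.** Retract the legs until they are very short, undo the perturbation, and decrease $L$ to $3\eta$. The legs are carried along and stay on the same sides. The graph now lies in a thin neighborhood of the vertical segment of $\Gamma$, which is a Darboux ball with coordinates (1).

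In these coordinates the horizontal edges project to points of the front, and rounding the corners turns them into cusps. The front of $H$ is an eye over $[0,\pi]$, with lower arc $w_h$ and upper arc $w_h+3\eta\sin z$. The front of $V$ is an eye over $[\pi/2,3\pi/2]$, with lower arc $-w_h$ and upper arc $-w_h-3\eta\cos z$.

On the common interval $[\pi/2,\pi]$, the differences of these arcs are
$$
\begin{aligned}
H_{\rm lower}-V_{\rm lower}&=-2\eta(\sin z+\cos z), & H_{\rm upper}-V_{\rm upper}&=\eta(\sin z+\cos z),\\
H_{\rm upper}-V_{\rm lower}&=\eta(\sin z-2\cos z)>0, & V_{\rm upper}-H_{\rm lower}&=\eta(2\sin z-\cos z)>0 .
\end{aligned}
$$
So the two eyes overlap, and the rung lies over their lower crossing, at $z=3\pi/4$. The orientations and the sides of the legs are those required in Lemma 3.1. That lemma gives (1). $\square$

### 3.4 Clasping in an open book

*Proof of Theorem 1.3:* We describe the construction at one arc $\gamma=\gamma_i$. It takes place in an octagon around $\gamma$. The octagons for different arcs can be chosen disjoint, so the construction can be done at all the arcs at once.

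A small disk about $\gamma$ is cut by $\Lambda\cup\gamma$ into four sectors. By hypothesis, each sector can be joined to $\partial S$ by an arc avoiding the graph, and we choose these arcs disjoint. A regular neighborhood of the disk and the four arcs is an octagon $O$ with four alternate sides on $\partial S$. Each of its other four sides meets $\Lambda$ once. Let $S_1$ be the closure of $S\setminus O$. It may be disconnected.

**A surgery description.** Let $Y_0$ be the contact manifold supported by $(S,\mathrm{id})$. Write $\phi$ as a product of Dehn twists and their inverses about essential curves $C_1,\dots,C_m$. Since $S$ is planar, these curves are homologically nontrivial. By (F1), $(Y,\xi)$ is obtained from $Y_0$ by contact $(\pm1)$-surgeries on the $C_j$. We place them on successive pages just above the page containing $\Lambda$.

Identify the thickened octagon with a region of the model in Section 3.2, so that $(\Lambda\cap O)\cup\gamma$ is the tree $A$. Choose a Legendrian spine $G_1$ of $S_1$ that contains $\Lambda\cap S_1$. It has four legs, which meet the legs of $A$, and $G_1\cup A$ is a spine of $S$.

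We may take the $C_j$ to lie in a thin neighborhood of the upward push-off of $G_1\cup A$. Push $\Lambda$ downward and replace its two arcs in the octagon by $B^-$. Since $B$ can be pushed down without meeting $A$, the resulting link can be moved below all the $C_j$. After the surgeries it is therefore the clasped link $\Lambda'\subset Y$.

Thus the whole link
$$\mathcal L=\Lambda'\cup C_1\cup\dots\cup C_m\subset Y_0$$
lies in a standard neighborhood of the Legendrian graph $G_1\cup G_0$.

**Replacing the sphere by $Z$.** The open book $(O,\mathrm{id})$ supports the standard $S^3$. By (F2), $Y_0$ is obtained from the disjoint union of this sphere and the manifold supported by $(S_1,\mathrm{id})$ by four contact $0$-surgeries. These join the legs of $G_0\subset S^3$ to the legs of $G_1$.

Perform the same four $0$-surgeries with $(Z,G)$ in place of $(S^3,G_0)$, where $G$ is the graph of Proposition 3.2. Call the result $Y_0'$.

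By part (1) of that proposition, $(Z,G)$ is the connected sum of $(S^3,G_0)$ with $Z$, taken away from the graph. Hence
$$Y_0'\cong Y_0\,\#\,(Z,\zeta_2),$$
by a contactomorphism that takes $G_1\cup G$ to $G_1\cup G_0\subset Y_0$. By (F3), we may regard $\mathcal L$ as lying in a standard neighborhood of $G_1\cup G$.

**The new open book.** By part (2) of Proposition 3.2 and (F2), $Y_0'$ is supported by an open book with page
$$S'=S_1\cup P,$$
where $P$ is attached along four arcs in one of its boundary components. The curves $C_j$ follow $G_1\cup A^+$, and so lie on pages of this open book, in their original order. The link $\Lambda'$ follows $G_1\cup B^-$, and so lies on a lower page.

Regard the distinguished boundary component of $P$ as the outer one, so that $P$ is a disk with $11$ holes. The tree $A^+$ is embedded in this disk, with the same ribbon structure as $A\subset O$. Hence the four attaching arcs occur in the same cyclic order on $P$ as on $O$. It follows that $S'$ is $S$ with $11$ disks removed from the octagon. In particular, $S'$ is planar.

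Finally, perform the surgeries on the $C_j$. By (F1), they change the monodromy but not the page, and $\Lambda'$ remains on a page. The resulting contact manifold is $(Y,\xi)\,\#\,(Z,\zeta_2)$, with $\Lambda'$ in the first summand. $\square$

## 4 Examples

### 4.1 The Poincaré homology sphere

*Proof of Theorem 1.2 (1):* Let $S$ be a disk with two holes, and let $c_1,c_2$ be curves parallel to the holes. Take $\phi=\tau_{c_1}^3\tau_{c_2}$ and $\Lambda=c_1\cup c_2$, and let $\gamma$ be an arc joining $c_1$ to $c_2$. Write $(Y,\xi)$ for the contact manifold supported by $(S,\phi)$.

By Theorem 1.3, the clasped link $K_1\cup K_2\subset Y$ lies on a page of a planar open book for $(Y,\xi)\,\#\,(Z,\zeta_2)$ with $3+11=14$ binding components.

Perform Legendrian surgery on $K_2$ and on five parallel copies of $K_1$. This multiplies the monodromy by $\tau_{K_1}^5\tau_{K_2}$ and leaves the page unchanged. The surgery takes place in the summand $Y$. So the new open book supports $(Y',\xi')\,\#\,(Z,\zeta_2)$, where $(Y',\xi')$ bounds the Stein domain $X$ obtained by adding six $2$-handles to the Lefschetz fibration defined by $\phi$.

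A Kirby diagram of $X$ has one dotted circle for each hole. The second dotted circle cancels against the handle corresponding to $\tau_{c_2}$, which leaves $K_2$ as an unknot with framing $-2$. The first dotted circle has eight parallel meridians $m_1,\dots,m_8$, each with framing $-1$. Five of them, say $m_1,\dots,m_5$, are the copies of $K_1$, and $K_2$ is a meridian of this bundle of five.

Slide $m_i$ over $m_{i+1}$ for $i=1,\dots,7$, and cancel $m_8$ against the dotted circle. We obtain a chain of seven unknots with framing $-2$, with $K_2$ a meridian of the fifth. This is the negative definite $E_8$ plumbing. Hence $Y'=\Sigma(2,3,5)$. The structure $\xi'$ is Stein fillable, so it is the unique tight structure $\xi_{st}$. $\square$

### 4.2 Plumbing trees

*Proof of Theorem 1.2 (2):* Embed the tree in a disk, and remove a small open disk about each vertex to obtain a page $S$. Let $\Lambda$ consist of one curve parallel to each hole, and let $\phi$ be the product of the right-handed twists about these curves. Then $(S,\phi)$ supports the standard $S^3$, and $\Lambda$ is an unlink of Legendrian unknots with $\mathrm{tb}=-1$.

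The edges of the tree give $k$ arcs satisfying the hypothesis of Theorem 1.3. Clasping along them produces the usual link of unknots associated with the tree. Each component still has $\mathrm{tb}=-1$, because every clasp joins two different components. By Theorem 1.3, this link lies on a planar page in $S^3\,\#\,k(Z,\zeta_2)$.

A component of a link on a planar page can be stabilized while keeping the link on a planar page, by positively stabilizing the open book along a boundary-parallel arc [E1]. Stabilize the component corresponding to a vertex of weight $-e$ exactly $e-2$ times.

Legendrian surgery on the resulting link keeps the open book planar. In the $S^3$ summand it produces the boundary of a Stein structure on $X$. $\square$

**Remark 4.1.** A star with five leaves and all weights $-2$ carries a class of square $+2$, namely twice the center plus the sum of the leaves. Trees containing many mutually non-adjacent copies of this star therefore give summands with Stein fillings of arbitrarily large $b_2^+$.

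This also shows that $(Z,\zeta_2)$ cannot be replaced in Theorem 1.2 by any symplectically fillable manifold. The boundary sum of the fillings would contradict Etnyre's obstruction [E1].

**Remark 4.2.** Theorem 1.3 applies to any planar contact manifold and to any system of arcs as in its statement, not only to trees. It does not reach all contact surgery diagrams directly, since it produces only one kind of clasp along a given arc, and the arcs must lie on a planar page.

Two questions remain open. Is every tight contact three-manifold a connected summand of a tight planar one? Does every contact structure become planar after enough Giroux torsion is added along a separating pre-Lagrangian torus? A positive answer to the second would extend Etnyre's theorem on overtwisted structures to a large class of tight ones.

## References

[C] V. Colin, *Chirurgies d'indice un et isotopies de sphères dans les variétés de contact tendues*, C. R. Acad. Sci. Paris **324** (1997) 659–663.

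[CKK] J. Conway, A. Kaloti, D. Kulkarni, *Tight planar contact manifolds with vanishing Heegaard Floer contact invariants*, arXiv:1409.4055.

[EgO] T. Etgü, B. Ozbagci, *Explicit horizontal open books on some plumbings*, Internat. J. Math. **17** (2006) 1013–1031.

[E1] J. Etnyre, *Planar open book decompositions and contact structures*, Int. Math. Res. Not. (2004) 4255–4267.

[E2] J. Etnyre, *Lectures on open book decompositions and contact structures*, Clay Math. Proc. **5** (2006) 103–141.

[EO] J. Etnyre, B. Ozbagci, *Invariants of contact structures from open books*, Trans. Amer. Math. Soc. **360** (2008) 3133–3151.

[GGP] P. Ghiggini, M. Golla, O. Plamenevskaya, *Surface singularities and planar contact structures*, Ann. Inst. Fourier **70** (2020) 1791–1823.

[Gi] E. Giroux, *Géométrie de contact: de la dimension trois vers les dimensions supérieures*, Proc. ICM 2002, Vol. II, 405–414.

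[H] K. Honda, *On the classification of tight contact structures I*, Geom. Topol. **4** (2000) 309–368.

[IK] T. Ito, K. Kawamuro, *Overtwisted discs in planar open books*, Internat. J. Math. **26** (2015).

[K] Y. Kanda, *The classification of tight contact structures on the 3-torus*, Comm. Anal. Geom. **5** (1997) 413–438.

[L] Y. Lekili, *Planar open books with four binding components*, arXiv:1008.3529.

[OS] M. Orbegozo Rodriguez, E. Stenhede, *The support genus does not increase under contact connected sum*, arXiv:2607.19892.

[Oz] B. Ozbagci, *Legendrian surgery on the unit cotangent bundle of the Klein bottle and infinitely many Stein fillings*, arXiv:2611.19217.

[OSS] P. Ozsváth, A. Stipsicz, Z. Szabó, *Planar open books and Floer homology*, Int. Math. Res. Not. (2005) 3385–3401.

[P] H. Park, *Open book decompositions with page a four-punctured sphere*, arXiv:2601.11871.

[V] J. Van Horn-Morris, *Constructions of open book decompositions*, Ph.D. thesis, University of Texas at Austin, 2007.

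[W] A. Wand, *Mapping class group relations, Stein fillings, and planar open book decompositions*, arXiv:1006.2550.
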